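\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{The Kerr metric is determined by its shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an optical uniqueness theorem for rotating black holes. If every observer in a four-dimensional Einstein spacetime sees an arc of the shadow of some rotating subextremal Kerr black hole, viewed from off its axis, then the spacetime has constant curvature or is locally Kerr on a dense open set. No symmetry, horizon or asymptotic condition is assumed, and the spin may depend on the observer. This follows from a classification, without field equations, of the conformal structures which cast Kerr shadows. For stationary asymptotically flat vacuum spacetimes, the observers of an arbitrarily small open set suffice. This gives a rotating counterpart of the photon surface uniqueness theorems for the Schwarzschild metric.
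\end{abstract}

\subjclass{53C24, 53C50, 83C20, 83C57}

\maketitle

\section{Statements of the main results}

Let $(M,g)$ be a smooth connected four-dimensional Lorentzian manifold. The {\it sky} $S_q$ of an event $q\in M$ is the set of null lines in $T_q^*M$. Each observer at $q$ identifies $S_q$ with the round sphere, and two such identifications differ by a M\"obius transformation. The skies form a bundle $SM$, which is foliated by the lifts of the null geodesics. We call {\it shadow edge} a smooth hypersurface $\ZZ\subset SM$ which is tangent to this foliation and for which the projection $\ZZ\to M$ is a surjective submersion. The fibre $\ZZ_q$ is then a curve in $S_q$, possibly a very short arc. The notion depends only on the conformal class of $g$.

The name has the following origin. Whether a light ray, traced backwards, falls on a dark object or reaches the distant light sources is a property of the whole ray. Hence the boundary of the dark part of the sky is a shadow edge wherever it is a smooth curve depending smoothly on the event. Nothing else about the dark object will be used.

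The model is the Kerr spacetime. We scale its mass to $1$ and take its spin $a$ in $(0,1)$. In Boyer--Lindquist coordinates, put $c=a^2$, $v=a^2\cos^2\theta$ and
\[
\Delta_s=s^2-2s+c,\qquad \Delta=\Delta_r,\qquad Y=c-v,\qquad \Sigma=r^2+v .
\]
Outside the horizon and off the axis,
\begin{equation}\label{Range}
0<c<1,\qquad r>1+\sqrt{1-c},\qquad 0\leq v<c .
\end{equation}
With $T=\partial_t$ and $Z=a^2\partial_t+a\partial_\varphi$, the inverse metric is $\Sigma^{-1}(-e_0^2+e_1^2+e_2^2+e_3^2)$, where $e_1=\sqrt\Delta\,\partial_r$, $e_2=\partial_\theta$ and
\begin{equation}\label{Frame}
e_0=\frac{r^2T+Z}{\sqrt\Delta},\qquad e_3=\frac{vT-Z}{\sqrt Y}.
\end{equation}
For a covector $p$ we write $p_k=p(e_k)$ and
\begin{equation}\label{Constants}
E=p(T),\qquad \Phi=p(Z),\qquad K=p_2^2+p_3^2,\qquad R(s)=(Es^2+\Phi)^2-K\Delta_s .
\end{equation}
Carter \cite{Carter} showed that $E$, $\Phi$ and $K$ are conserved along null geodesics. The radial motion is governed by $\Delta p_1^2=R(r)$. The edge of the Kerr shadow consists of the rays which tend in the past to a spherical photon orbit $r=s$, and for these rays $s$ is a double root of $R$ (see \cite{Bardeen,GPL}).

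Given a shadow edge $\ZZ$ on $(M,g)$, we say that $q\in M$ {\it sees a Kerr shadow} if some conformal diffeomorphism from $S_q$ to the sky of a Kerr event satisfying \eqref{Range} maps $\ZZ_q$ into the edge of the Kerr shadow. This condition involves one sky at a time. The conformal map and the parameters $(c,r,v)$, including the spin, may depend on $q$ in an arbitrary way.

The Kerr metric is not the only one with this property. Fix $c\in(0,1)$ and take coordinates $(\tau,\sigma,x,y)$ on an open subset of $\RR^4$. Put $T=\partial_\tau$ and $Z=\partial_\sigma$, and choose any smooth functions $r=r(x)$ and $v=v(y)$ satisfying \eqref{Range}. Define $\widehat g$ by
\begin{equation}\label{Family}
\widehat g^{-1}=-\frac{(r^2T+Z)^2}{\Delta}+\partial_x^2+\partial_y^2+\frac{(vT-Z)^2}{Y}.
\end{equation}
The choice $dx=dr/\sqrt\Delta$, $y=\theta$ gives the conformal class of Kerr, and constant $r$ and $v$ give a flat metric. These metrics belong to the separable class of Benenti and Francaviglia \cite{BF}, within which such deformations are known to leave the shadow unchanged \cite{Johannsen,Lima}. Our first result says that there are no other examples.

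\begin{theorem}\label{Conformal}
Suppose that $(M,g)$ carries a shadow edge for which every event of a dense open set sees a Kerr shadow. Then, on a dense open subset of $M$, the metric $g$ is locally conformal to a metric of the form \eqref{Family}. Conversely, each metric \eqref{Family} carries a shadow edge for which every event sees a Kerr shadow.
\end{theorem}

No field equation is assumed here. In particular, the shape of the shadows alone produces two symmetries and a Carter constant.

\begin{corollary}
Under the assumption of Theorem \ref{Conformal}, near every point of a dense open set there are two independent commuting conformal Killing fields, and the Hamilton--Jacobi equation of light rays separates.
\end{corollary}

The Einstein equations remove the two free functions and the conformal factor.

\begin{theorem}\label{Einstein}
Let $(M,g)$ satisfy ${\rm Ric}=\Lambda g$ for some $\Lambda\in\RR$. Suppose that it carries a shadow edge for which every event of a dense open set sees a Kerr shadow. Then one of the following holds:
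\begin{itemize}
\item $(M,g)$ has constant curvature;
\item $\Lambda=0$, and a dense open subset of $M$ is locally isometric to the exterior of a rotating subextremal Kerr black hole.
\end{itemize}
\end{theorem}

Both cases occur, by the converse part of Theorem \ref{Conformal}. The exclusion of $a=0$ and of the axis, where shadows are round, is necessary. Indeed, for any spacelike Killing field $U$ of any metric, the equation $p(U)=0$ defines a shadow edge with round fibres. It is also necessary that the observers fill an open set, since curves prescribed at will in the skies of a spacelike hypersurface can be propagated locally into a shadow edge. In particular, we make no claim about shadows known only at infinity.

Theorem \ref{Conformal} is proved in Section \ref{TheProof}, using two lemmas from Appendix \ref{App}. In Section \ref{Rigidity} we deduce Theorem \ref{Einstein} from it, apply the result to stationary asymptotically flat spacetimes and compare with earlier work.

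\section{Rigidity results for Einstein spacetimes}\label{Rigidity}

We denote by $X$ the geodesic spray on $T^*M$. Identifying vectors and covectors, we have $Xf=p(\nabla f)$ for a function $f$ on $M$, and $X\big(p(U)\big)=g(\nabla_pU,p)$ for a vector field $U$. We use the following classical facts (see \cite{Exact,WP}).
\begin{enumerate}
\item[(a)] A null vector field $\ell$ is geodesic and shear-free if and only if $X\big(p(\ell)\big)=0$ for all complex null $p$ with $p(\ell)=0$. This property is conformally invariant, and it makes $\ell$ a principal null direction of the Weyl tensor. For an Einstein metric this direction is repeated (Goldberg--Sachs).
\item[(b)] Let $g$ be Einstein of Petrov type D, and let $(e_k)$ be an orthonormal frame with dual frame $(e^k)$ such that $e_0\pm e_1$ are the principal directions. Put $\Omega=e^0\wedge e^1+ie^2\wedge e^3$, and let $\Psi_2\neq0$ be the Weyl scalar of the same duality. Then $\Psi_2^{2/3}\Omega$ is closed and $\Psi_2^{-1/3}\Omega$ is a conformal Killing form (Walker--Penrose).
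\item[(c)] If $g$ and $e^{2f}g$ are both Einstein, then the contraction of $\nabla f$ with the Weyl tensor vanishes. In type D this forces $df=0$.
\end{enumerate}

For a metric \eqref{Family}, put $u=r^2$ and introduce $\xi,\eta$ by $d\xi=\sqrt\Delta\,dx$ and $d\eta=\sqrt Y\,dy$. In this section a prime denotes the derivative of $u$ or $\Delta$ with respect to $\xi$, and of $v$ or $Y$ with respect to $\eta$. We have
\[
\widehat g=dx^2+dy^2+\widehat h,\qquad \widehat h=\Sigma^{-2}\big(-\Delta(d\tau+v\,d\sigma)^2+Y(d\tau-u\,d\sigma)^2\big).
\]

\begin{lemma}\label{Equations}
Let $\chi>0$, and suppose that $g=\chi\Sigma\,\widehat g$ is Einstein with nowhere vanishing Weyl tensor. Then $\chi_\tau=\chi_\sigma=0$ and, with $\psi=\sqrt u/(u+v)$,
\begin{gather}
(u''+v'')(u+v)=u'^2+v'^2,\label{E0}\\
(\chi u')_\xi=(\chi v')_\eta,\qquad (\chi\psi_\xi)_\xi+(\chi\psi_\eta)_\eta=0.\label{E12}
\end{gather}
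\end{lemma}

\begin{proof}
Use the frame given by \eqref{Frame} and $e_1=\partial_x$, $e_2=\partial_y$. Hamilton's equations for $\widehat g$ give $X(p_0\pm p_1)=\pm(\partial_xp_0)(p_0\pm p_1)$, where $\partial_x$ is taken with $E$ and $\Phi$ fixed. By (a), $g$ has type D with principal directions $e_0\pm e_1$.

By (b), there is locally a nonvanishing complex function $\phi$ such that
\[
\phi\,d\tau\wedge(d\xi-i\,d\eta)+\phi\,d\sigma\wedge(v\,d\xi+iu\,d\eta)
\]
is closed. Hence $\phi_\eta=-i\phi_\xi$ and $(\phi v)_\eta=i(\phi u)_\xi$, that is,
\[
(\log\phi)_\xi=-\frac{u'+iv'}{u+v},\qquad (\log\phi)_\eta=i\,\frac{u'+iv'}{u+v}.
\]
The compatibility condition of these two equations is \eqref{E0}.

For any $(\tau_0,\sigma_0)$, the involution $(\tau,\sigma)\mapsto(2\tau_0-\tau,2\sigma_0-\sigma)$ preserves $\Sigma\widehat g$. By (c), it preserves $\chi$ near its fixed points. So $\chi_\tau=\chi_\sigma=0$.

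Regard $h=\chi\Sigma\widehat h$ as a matrix in the basis $(T,Z)$, and put $\rho=|\det h|^{1/2}=\chi\sqrt{\Delta Y}$. On the span of $T$ and $Z$, the Ricci endomorphism of $g$ is given by the standard formula
\[
-\frac1{2\rho\chi\Sigma}\Big(\partial_x(\rho\,h^{-1}\partial_xh)+\partial_y(\rho\,h^{-1}\partial_yh)\Big).
\]
For a constant $t$, apply this endomorphism to $tT+Z$ and evaluate $d\tau-t\,d\sigma$ on the result. Multiples of the identity contribute nothing. So the outcome is zero, and $h^{-1}dh$ may be replaced by $-d(\widehat h^{-1})\widehat h$. This gives
\[
(\chi\Sigma^{-2}J_1)_\xi+(\chi\Sigma^{-2}J_2)_\eta=0,
\]
where
\begin{align*}
J_1&=Yu'(t-u)^2+\Delta u'(t+v)(\Sigma-t+u)+\Delta'\Sigma(t-u)(t+v),\\
J_2&=-\Delta v'(t+v)^2+Yv'(t-u)(\Sigma+t+v)-Y'\Sigma(t-u)(t+v).
\end{align*}
Setting $t=-v$ after differentiating, we get $Y(\chi u')_\xi-Y(\chi v')_\eta=0$. The coefficients of $t^2$ in $\Sigma^{-2}J_1$ and $\Sigma^{-2}J_2$ are the derivatives in $\xi$ and $\eta$ of $(\Delta-Y)/\Sigma=1-2\psi$. This gives the second equation in \eqref{E12}.
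\end{proof}

\begin{proof}[Proof of Theorem \ref{Einstein}]
By Theorem \ref{Conformal}, every nonempty open set contains a smaller one on which $g=\chi\Sigma\widehat g$. Shrinking it, we may assume that each of $u'$, $v'$ and the Weyl tensor vanishes identically or nowhere. If the Weyl tensor vanishes, the curvature is constant there. Assume that it does not, and put $\Theta=(\chi u')_\xi/\chi=(\chi v')_\eta/\chi$. The second equation in \eqref{E12} reads $\Theta(\psi_u+\psi_v)+u'^2\psi_{uu}+v'^2\psi_{vv}=0$, or
\begin{equation}\label{Theta}
2u(u+v)(3u-v)\,\Theta=(3u^2-6uv-v^2)\,u'^2+8u^2v'^2 .
\end{equation}
If one of $u'$, $v'$ vanishes identically, then $\Theta=0$, and \eqref{Theta} shows that the other vanishes too. Then $\widehat g$ is flat, which has been excluded.

So $u'v'\neq0$, and we can write $u'^2=P(u)$ and $v'^2=Q(v)$. Equation \eqref{E0} becomes $(P_u+Q_v)(u+v)=2(P+Q)$. Applying $\partial_u\partial_v$ gives $P_{uu}+Q_{vv}=0$, and substituting back we find constants $k_0,k_1,k_2$ with
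\[
P=k_2u^2+k_1u+k_0,\qquad Q=-k_2v^2+k_1v-k_0 .
\]
(Such a quadratic polynomial is familiar from the theory of type D metrics; compare \cite{ACG}.) Then \eqref{Theta} gives
\[
\Theta=\frac{k_1}2+\frac{3k_2u^2(u-3v)-k_0(5u+v)}{2u(3u-v)} .
\]
By the definition of $\Theta$, the derivatives of $\log|\chi u'v'|$ in $u$ and $v$ are $\Theta/P$ and $\Theta/Q$. Therefore $Q\Theta_v=P\Theta_u$ on an open set, and hence as an identity between rational functions. The double pole along $u=0$ forces $k_0=0$. If $k_2\neq0$, the double pole along $v=3u$ forces $Q(3u)+3P(u)=6k_1u-6k_2u^2$ to vanish identically, which is absurd.

Thus $P=k_1u$, $Q=k_1v$ and $\Theta=k_1/2>0$, and it follows that $\chi$ is constant. Writing $v=c\cos^2\theta$, we obtain
\[
dx^2+dy^2=\frac4{k_1}\Big(\frac{dr^2}\Delta+d\theta^2\Big).
\]
After multiplying $\tau$ and $\sigma$ by a common constant, $g$ is a constant multiple of the Kerr metric of mass $1$ and spin $\sqrt c$.

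It remains to see that the two local alternatives cannot coexist. Let $I$ be the complex quadratic invariant of the Weyl tensor, which is a nonzero multiple of $\Psi_2^2$ in type D, and let $O=\{I\neq0\}$. Since $I\neq0$ in Kerr, $M$ has constant curvature if $O$ is empty. Otherwise the locally Kerr points are dense in $O$. Then $\Lambda=0$, and $g$ has type D throughout $O$ by continuity.

A conformal Killing form is a component of a parallel section of a vector bundle with connection defined over all of $M$ \cite{GS}. Hence $\Psi_2^{-1/3}\Omega$, continued along a smooth path in $O$ which tends to a point of $\partial O$ in finite time, stays bounded. Its scalar square is a nonzero multiple of $\Psi_2^{-2/3}$, which would be unbounded. So no smooth path leaves $O$, and $O=M$.
\end{proof}

\subsection{A uniqueness theorem for stationary asymptotically flat vacuum spacetimes}

Let $(M,g)$ be Ricci-flat with a timelike Killing field $\mathcal T$. We call it {\it asymptotically flat} if it contains an end $\RR\times(\RR^3\setminus\overline B)$ on which $\mathcal T=\partial_t$ and $g$ differs from the Minkowski metric by $O(|x|^{-1})$, with the corresponding decay of derivatives. Nothing is required of the rest of $M$, which may be incomplete.

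\begin{theorem}\label{Stationary}
Let $(M,g,\mathcal T)$ be a stationary asymptotically flat vacuum spacetime with nonzero mass. Suppose that some nonempty open subset of $M$ carries a shadow edge for which every event sees a Kerr shadow. Then all of $(M,g)$ is locally isometric to a Kerr spacetime.
\end{theorem}

\begin{proof}
The metric is real analytic \cite{MzH}. Since the mass is nonzero, no open subset is flat. By Theorem \ref{Einstein}, some open subset is isometric to a piece of a Kerr spacetime, of mass $m$ say. Let $T$ be the Kerr field $\partial_t$ there and $\mathcal E=1-2m/(r\pm ia\cos\theta)$ its Ernst potential. With $I$ as above,
\[
{\rm Re}\,\mathcal E=-g(T,T),\qquad (1-\mathcal E)^6={\rm const}\cdot I .
\]
Killing fields of analytic metrics can be continued along any path \cite{Nomizu}, and the end is simply connected. So $T$, $\mathcal E$ and these identities extend to the end. There $I\to0$, and hence $g(T,T)\to-1$.

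By Beig and Chru\'sciel \cite{BC}, a nonzero Killing field on such an end is asymptotic either to a nonzero infinitesimal Lorentz transformation or to a nonzero translation, and in the latter case the translation is proportional to the ADM four-momentum. In the former case its squared norm would be unbounded on $\{t=0\}$. Applying this to $T$, to $\mathcal T$ and to their linear combinations, we see that $T$ is a constant multiple of $\mathcal T$. The spacetime Simon tensor of $\mathcal T$ therefore vanishes on an open set, and so everywhere.

Mars \cite{Mars} proved that a vacuum spacetime is locally isometric to Kerr if it has a Killing field whose spacetime Simon tensor vanishes and which tends to a time translation in an asymptotically flat end of nonzero mass. This ends the proof.
\end{proof}

\subsection{Comparison with earlier results}

The characterization of black hole metrics by the behaviour of light, rather than by a horizon, goes back to Cederbaum \cite{Cederbaum} and Cederbaum and Galloway \cite{CG1,CG2}. They showed that a static vacuum exterior with suitable asymptotics, bounded by photon spheres or by outward directed equipotential photon surfaces, is Schwarzschild. Raulot \cite{Raulot}, whose paper is our starting point, deduced such a theorem from a mass-capacity inequality, under standard asymptotic flatness in the spin case. The hypothesis of these theorems has no direct analogue for $a\neq0$, because the photon sphere then opens up into a photon region \cite{CJ}. The shadow edge, which in Schwarzschild consists of the rays issuing from the photon sphere, does persist. Theorem \ref{Stationary} uses it in place of the photon surface.

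The closest results we know for rotating shadows start from an ansatz. Mars, Paganini and Oancea \cite{MPO} determined which parameters can be read from one shadow, up to conformal maps of the sky, when the metric is already known to be Kerr--Newman--Taub--NUT. We use their way of comparing shadows. Lima, Crispino, Cunha and Herdeiro \cite{Lima} asked whether different black holes can cast the same shadows, and treated the rotating case for stationary axisymmetric metrics with separable light rays. Theorem \ref{Conformal} answers the local form of their question for Kerr shadows among all Lorentzian metrics, with the symmetries and the separability as conclusions.

Other characterizations of Kerr rely on a regular horizon and global hypotheses (see \cite{HKWX,Radu} for recent results), on a curvature identity \cite{Mars}, or on explicit and hidden symmetries \cite{Baines}. The general strategy of Section \ref{TheProof}, recovering a local geometry from a field of algebraic cones preserved by a family of curves, is in the spirit of Hwang and Mok \cite{HM}, although we use none of their results.

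\section{Proof of Theorem \ref{Conformal}}\label{TheProof}

We begin with the converse statement. For the metric \eqref{Family}, with $e_1=\partial_x$ and $e_2=\partial_y$, the functions $E$, $\Phi$ and $K$ are conserved along geodesics. So the set of rays for which $R$ has a double root is invariant. The frames identify each sky with the Kerr sky having the same $(c,r,v)$. The part of the Kerr edge where $p_1p_2\neq0$ then corresponds to an open subset of this invariant set. It is a shadow edge, because $(E/\sqrt K,\Phi/\sqrt K)$ are local coordinates on the sky there, and in these coordinates the edge is a piece of a fixed smooth curve.

For the direct statement, it is enough to find in every nonempty open set a smaller one on which the conclusion holds. We shall therefore shrink the domain freely. By Lemma \ref{Selection}, we may assume that there are a smooth orthonormal frame $(e_k)$ and smooth functions $c,r,v$ satisfying \eqref{Range} with the following property. Define $T,Z$ by \eqref{Frame} and $E,\Phi,K,R$ by \eqref{Constants}. Then, on an open part of $\ZZ$ meeting every fibre, $R$ has a double root $s$ which depends smoothly on the point, and $p$ can be scaled so that
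\begin{equation}\label{Param}
E=E_s:=\frac{s-1}{2s},\qquad \Phi=\Phi_s:=\frac{s^2-3s+2c}2,\qquad K=\Delta_s=s^2E_s+\Phi_s .
\end{equation}
We may also assume that $v>0$ or $v\equiv0$. Multiplying the frame by a nonvanishing function preserves this situation, and $g$ will always denote the conformal metric for which the current frame is orthonormal.

Put $H=-p_0^2+p_1^2+p_2^2+p_3^2$, and let $p^k$ be the components of $p$ with raised index. Unless stated otherwise, identities between polynomials in $p$ are meant in the ring $\cA=\RR[p]/(H)$, so they may be evaluated on complex null covectors. This ring is a domain, and $p_1$ and $p_2$ generate prime ideals.

\medskip
\noindent{\it Step 1: the derivatives of $E$, $\Phi$, $K$ and $c$.}
The spray $X$ is tangent to the cone over $\ZZ$, and $R(s)=R'(s)=0$ there. Differentiating $R(s)=0$ along $X$ gives
\[
2(Es^2+\Phi)(s^2XE+X\Phi)=\Delta_s\,XK+K\,Xc .
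\]
Put $(\alpha,\beta,\gamma,C)=(XE,X\Phi,\frac12XK,\frac12Xc)$. These are forms of degrees $2,2,3,1$ in $p$, and they satisfy
\begin{equation}\label{Tangency}
s^2\alpha+\beta=\gamma+C
\end{equation}
at the points \eqref{Param} of $\ZZ$. By Lemma \ref{Algebra}, there are linear forms $\omega,\lambda$ in $p$ and scalars $\kappa,\kappa'$, all smooth in the base point, such that
\begin{equation}\label{Solutions}
\begin{split}
(\alpha,\beta,\gamma,C)={}&\omega\,\big(E,\ \Phi,\ K,\ 0\big)
+\lambda\,\big(-\tfrac14E,\ cE+\tfrac34\Phi,\ E\Phi,\ -\tfrac34(1-c)\big)\\
&+\kappa\,\big(3E^2,\ -E\Phi-K,\ 0,\ -cE-\Phi\big)\\
&+\kappa'\big(\tfrac14K-3cE^2-2E\Phi,\ \Phi^2-\tfrac14(9-8c)K,\ 0,\ -3(1-c)\Phi\big).
\end{split}
\end{equation}
Since $XH=0$, we also have
\begin{equation}\label{Gamma}
\gamma=p_2Xp_2+p_3Xp_3=p_0Xp_0-p_1Xp_1 .
\end{equation}

We claim that $\lambda=0$. At $p_0=p_1=0$, $p_2=\pm ip_3\neq0$, we have $\gamma=K=0$ and $E\Phi=-r^2E^2\neq0$. So $\lambda$ is a combination of $p_0$ and $p_1$. If $v>0$, the same argument at $p_2=p_3=0$, $p_1=\pm p_0$, where $E\Phi=vE^2\neq0$, shows that $\lambda$ is also a combination of $p_2$ and $p_3$. If $v\equiv0$, then $\Phi=-\sqrt c\,p_3$. On $p_2=0$ this gives $K=\Phi^2/c$ and $\gamma=\Phi\beta/c-\Phi^2C/c^2$. Substituting \eqref{Solutions}, we find $\Phi^2(\lambda+\kappa'\Phi)=0$ on $p_2=0$. So again $\lambda$ is a combination of $p_2$ and $p_3$, and the claim follows.

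For $F$ homogeneous of degree $d$ in $p$, write $X'F=XF-d\,\omega F$. Then $X'K=0$, and \eqref{Gamma} gives
\begin{equation}\label{Pairs}
p_0X'p_0=p_1X'p_1,\qquad p_3X'p_3=-p_2X'p_2 .
\end{equation}
In particular $p_1$ divides $X'p_0$ and $p_2$ divides $X'p_3$. Let
\[
b_0=\frac{2rT}{\sqrt\Delta}-\frac{r-1}\Delta\,e_0,\qquad b_3=\frac T{\sqrt Y}+\frac{e_3}{2Y}
\]
be the derivatives of the expressions \eqref{Frame} with respect to $r$ and $v$. They are nonzero vectors in the span of $e_0$ and $e_3$. We have
\[
X'p_3=\frac{vX'E-X'\Phi}{\sqrt Y}-\frac{Cp_3}Y+p(b_3)\,Xv .
\]
Evaluate this at a complex null covector with $p_2=0$, $E=1$ and $\Phi=2c-v$. There $p_3=-2\sqrt Y$, $K=4Y$ and $p(b_3)=0$, so that
\[
0=vX'E-X'\Phi+2C=-3(c+v)\kappa' .
\]
Hence $\kappa'=0$, and
\begin{equation}\label{Step1}
X'E=3\kappa E^2,\quad X'\Phi=-\kappa(E\Phi+K),\quad X'K=0,\quad Xc=-2\kappa(cE+\Phi).
\end{equation}

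\medskip
\noindent{\it Step 2: the structure equations.}
From \eqref{Frame}, \eqref{Step1} and $K=p_0^2-p_1^2=p_2^2+p_3^2$ we compute
\[
X'p_0=(Xr+2\kappa rE)\,p(b_0)+\frac{\kappa p_1^2}{\sqrt\Delta},\qquad
X'p_3=(Xv+4\kappa vE)\,p(b_3)+\frac{\kappa p_2^2}{\sqrt Y}.
\]
By the divisibility noted above, there are functions $A,B$ on the base with
\begin{equation}\label{rv}
Xr=Ap_1-2\kappa rE,\qquad Xv=Bp_2-4\kappa vE .
\end{equation}
Let $\Gamma$ be the skew bilinear map whose only nonzero values on the frame are, up to order,
\[
\Gamma(e_1,e_0)=Ab_0+\frac\kappa{\sqrt\Delta}\,e_1,\qquad \Gamma(e_2,e_3)=Bb_3+\frac\kappa{\sqrt Y}\,e_2 .
\]
Together with \eqref{Pairs}, the formulas above say that $X'p_k=\sum_ip^i\,p\big(\Gamma(e_i,e_k)\big)$ for all $k$. On the other hand, $Xp_k=\sum_ip^i\,p([e_i,e_k])$ for any orthonormal frame.

Regard $\omega=\sum_i\omega_ip^i$ as the $1$-form with $\omega(e_i)=\omega_i$, and define a tensor $\mu$ by
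\begin{equation}\label{Brackets}
[e_i,e_k]=\omega_ie_k-\omega_ke_i+\Gamma(e_i,e_k)+\mu(e_i,e_k,\cdot)^\sharp .
\end{equation}
Comparing the two expressions for $Xp_k$, we get $\mu(p,e_k,p)=\nu_kH$ in $\RR[p]$ for some scalars $\nu_k$. As $\mu$ is skew in its first two arguments, contraction with $p^k$ gives $\nu_k=0$. Thus $\mu$ is a $3$-form.

By \eqref{Step1} and \eqref{rv}, the field $e_1$ annihilates $c$ and $v$, the field $e_2$ annihilates $c$ and $r$, and $e_1r=A$, $e_2v=B$. So the terms $Ab_0$ and $Bb_3$ in \eqref{Brackets} are exactly those which come from differentiating the coefficients in \eqref{Frame}. Consequently
\begin{equation}\label{TZ}
[e_j,U]\equiv\omega_jU+\mu(e_j,U,\cdot)^\sharp\pmod{e_j},\qquad U\in\{T,Z\},\quad j=1,2 .
\end{equation}
When the frame is multiplied by a function $f$, all these relations keep their form, with $\kappa,A,B$ multiplied by $f$. We may assume that each of $\kappa,A,B$ vanishes identically or nowhere.

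\medskip
\noindent{\it Step 3: the case $\kappa=0$.}
Now $c$ is constant, and $T,Z$ annihilate $r$ and $v$. Hence
\begin{equation}\label{All}
[U,U']=\omega(U)U'-\omega(U')U+\mu(U,U',\cdot)^\sharp\qquad\text{for }U,U'\in\{T,Z,e_1,e_2\}.
\end{equation}

If $A=B=0$, then $X'p_k=0$ for all $k$. By fact (a) of Section \ref{Rigidity}, every null combination of the $e_k$ with constant coefficients is a principal null direction. So the Weyl tensor vanishes, and $g$ is locally conformal to a flat member of \eqref{Family}.

Suppose that $A\neq0$, and rescale so that $A=1$. We show that $\mu=0$. Put $(U_1,U_2,U_3)=(T,Z,e_2)$. Applying \eqref{All} to the function $r$ gives $\mu(e_1,\cdot,\cdot)=0$ and $\omega(U_i)=0$. Therefore
\[
[e_1,U_i]=\omega_1U_i,\qquad [U_i,U_j]=\nu\sum_{k,l}\varepsilon_{ijk}G^{kl}U_l ,
\]
where $\nu=\mu(U_1,U_2,U_3)$ and $G$ is the inverse of the Gram matrix of the $U_i$. The Jacobi identity reads
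\[
\sum_{k,l}\varepsilon_{ijk}\big((e_1-\omega_1)(\nu G^{kl})\big)U_l=(U_i\omega_1)U_j-(U_j\omega_1)U_i .
\]
It says that the symmetric matrix $(e_1-\omega_1)(\nu G)$ is skew, hence zero. Since $G^{33}=1$, we get $\nu\,e_1G=0$. But $G^{22}=1/Y-1/\Delta$ has a nonzero derivative in $r$. So $\nu=0$ and $\mu=0$. If $B\neq0$, the same argument applies with $(e_1,r)$ and $(e_2,v)$ exchanged.

With $\mu=0$, each of the four forms $\vartheta$ dual to $T,Z,e_1,e_2$ satisfies $d\vartheta=-\omega\wedge\vartheta$, and so $d\omega\wedge\vartheta=0$. This forces $d\omega=0$. Locally $\omega=df$, and the forms $e^f\vartheta$ are closed. After rescaling the frame, there are thus coordinates with $(T,Z,e_1,e_2)=(\partial_\tau,\partial_\sigma,\partial_x,\partial_y)$. In these coordinates $r=r(x)$ and $v=v(y)$, so the metric is \eqref{Family}.

\medskip
\noindent{\it Step 4: the case $\kappa\neq0$.}
In this case the spin varies, and we prove that $g$ is conformally flat. Rescale so that $\kappa=1$, and put $W=cT+Z$. Then
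\begin{equation}\label{Differentials}
dc=-2W^\flat,\qquad dr=Ae_1^\flat-2rT^\flat,\qquad dv=Be_2^\flat-4vT^\flat .
\end{equation}
The functions $N_1=g(W,W)$ and $N_2=g(W,T)$ are given by
\[
\Sigma^2N_1=(c-r^2)^2Y-(c+v)^2\Delta,\qquad \Sigma^2N_2=(c-r^2)Y-(c+v)\Delta .
\]
The right-hand sides are nonzero polynomials of different degrees, both in $v$ for fixed $(c,r)$ and in $r$ for fixed $(c,v)$. So $N_1$ and $N_2$ are linearly independent as functions of either variable.

Write $D_j=e_j-\omega_j$ for $j=1,2$. By \eqref{TZ},
\[
dU^\flat(e_j,U')=D_j\,g(U,U')+\mu(e_j,U,U')\qquad\text{for }U,U'\in\{T,W\}.
\]
Since $dW^\flat=0$, this gives
\begin{equation}\label{Closed}
D_jN_1=0,\qquad D_jN_2=\mu(e_j,T,W)=\tfrac12\,dT^\flat(e_j,W),\qquad \mu(e_1,e_2,W)=0 ,
\end{equation}
the last identity being $dW^\flat(e_1,e_2)=0$. From \eqref{Differentials} we have $2\,dT^\flat=d(Ae_1^\flat/r)$, whence
\begin{equation}\label{dT}
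2r\,dT^\flat(e_2,U)=-A\,\mu(e_1,e_2,U)\qquad\text{for }U\in\{T,W\}.
\end{equation}
It follows that $D_2N_1=D_2N_2=0$. So $N_1$ and $N_2$ are linearly dependent along each integral curve of $e_2$. On such a curve $c$ and $r$ are constant, and hence $v$ must be constant too. Thus $B=0$. If $v>0$, then $T^\flat=-\frac14d\log v$ is closed, so $D_1N_1=D_1N_2=0$, and in the same way $A=0$.

Suppose now that $v\equiv0$ and, for a contradiction, that $A\neq0$. Here
\[
N_1=\frac{c\,(r^3-3cr+2c)}{r^3}>0,\qquad N_2=\frac{2c(1-r)}{r^3},\qquad \sqrt c\,e_3=cT-W .
\]
As $e_2N_1=0$, we have $\omega_2=0$. Then $D_2N_2=0$ and $dT^\flat(e_2,T)=D_2\,g(T,T)=0$. By \eqref{Closed} and \eqref{dT}, this gives $\mu(e_2,\cdot,\cdot)=0$. So \eqref{Brackets} yields
\[
de_2^\flat=-\big(\omega-e_3^\flat/\sqrt c\big)\wedge e_2^\flat=-\big(\omega-T^\flat-\tfrac12\,d\log c\big)\wedge e_2^\flat .
\]
Hence the equations $e_2^\flat=dc=0$ define a foliation by surfaces, and $\omega-T^\flat$ is closed on its leaves.

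We now compute $\omega$ on the leaves. The tensor $\nabla W^\flat$ is symmetric. With $w=p(W)$, its quadratic form is $Xw$, which equals $\omega w+4cE^2-3Ew-K$ modulo $H$ by \eqref{Step1}. On a leaf we have $W^\flat=e_2^\flat=0$ and $e_3^\flat=\sqrt c\,T^\flat$. Therefore, on a leaf,
\begin{align*}
dN_1=2\,\nabla W^\flat(W,\cdot)&=N_1\omega+\Big(8cN_2-3N_1-\frac{2c(c-r^2)}{r^2}\Big)T^\flat\\
&=N_1(\omega-T^\flat)+6cN_2T^\flat .
\end{align*}
So $(N_2/N_1)T^\flat$ is closed on the leaves. These are tangent to $e_1$ and to $L=T-(N_2/N_1)W$, and
\[
g(T,L)=g(L,L)=-\frac{c\Delta}{r^4N_1}\neq0 .
\]
By \eqref{TZ}, the vector $[e_1,L]-\omega_1L$ is orthogonal to $L$. It is tangent to the leaves, so it is a multiple of $e_1$. Evaluating the differential of $(N_2/N_1)T^\flat$ on $(e_1,L)$, we obtain $D_1\big(N_2\Delta/(r^4N_1^2)\big)=0$. As $D_1N_1=0$ and $A\neq0$, the function $N_2\Delta/(r^4N_1^3)$ does not depend on $r$. But it is a nonzero rational function of $r$ which tends to $0$ at infinity. This contradiction shows that $A=0$.

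So $A=B=0$ in all cases. Rescale the frame so that $\kappa=\sqrt r$, and put $\rho_0=\sqrt{\Delta/r}$ and $\rho_3=\sqrt{Y/r}$. Equations \eqref{Step1} and \eqref{rv} give $X\rho_0=p^0$ and $X\rho_3=p^3$. In terms of the dual frame, $e^0=d\rho_0$ and $e^3=d\rho_3$. By \eqref{Brackets}, the equations $de^0=de^3=0$ mean that $\mu(e_k,\cdot,\cdot)=0$ and $\omega\wedge e^k=0$ for $k=0,3$. Hence $\mu=0$ and $\omega=0$. The only remaining brackets are $[e_1,e_0]=e_1/\rho_0$ and $[e_2,e_3]=e_2/\rho_3$. So $e_0,\rho_0e_1,\rho_3e_2,e_3$ commute, and in the corresponding coordinates
\[
g=-d\rho_0^2+\rho_0^2\,dx^2+d\rho_3^2+\rho_3^2\,dy^2 .
\]
This metric is flat, and Theorem \ref{Conformal} is proved. \hfill$\square$

\appendix

\section{Two lemmas on the Kerr shadow curve}\label{App}

The first lemma shows that the parameters of the shadow can be chosen smoothly.

\begin{lemma}\label{Selection}
Under the assumption of Theorem \ref{Conformal}, every nonempty open set contains a nonempty open set $O$ with a smooth orthonormal frame and smooth functions $c,r,v$ satisfying \eqref{Range} for which the following holds. On an open subset of $\ZZ$ projecting onto $O$, the polynomial $R$ defined by \eqref{Frame} and \eqref{Constants} has a real double root $s$, which is a smooth function, and $p$ can be scaled to satisfy \eqref{Param}.
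\end{lemma}

\begin{proof}
We have
\[
R(s)=E^2s^4+(2E\Phi-K)s^2+2Ks+\Phi^2-cK .
\]
Its discriminant is $E^2\cD$, where $\cD$ is a form of degree $10$ in $p$ which equals $16K^4\big(\Phi^2+(1-c)K\big)$ when $E=0$. Fix a smooth local orthonormal frame. Every other frame at a point differs from it by some $O(1,3)$ matrix. We thus get a semialgebraic family of forms $\cD_\pi$, where $\pi$ consists of this matrix and of $(c,r,v)$. By assumption, each $\ZZ_q$ with $q$ in a dense open set lies in the zero set of some $\cD_\pi$.

Parametrize a piece of $\ZZ$ over a ball in this dense open set as $(q,t)\mapsto\zeta(q,t)\in S^2$. For each $q$, consider the span of the evaluation functionals at the points $\zeta(q,t)$, acting on forms of degree $10$. Choose $q_0$ at which its dimension is maximal, and a basis given by $t_1,\dots,t_N$. For $q$ near $q_0$ these $N$ functionals remain a basis. So a form vanishing at the points $\zeta(q,t_j)$ vanishes on the whole arc $\zeta(q,\cdot)$.

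The set of $N$-tuples of points lying in the zero set of some $\cD_\pi$ is semialgebraic. By semialgebraic choice and stratification \cite{BCR}, it is a finite union of smooth submanifolds, on each of which such a $\pi$ can be chosen smoothly. Their preimages under $q\mapsto(\zeta(q,t_j))_j$ are finitely many locally closed sets covering a neighbourhood of $q_0$. One of them has nonempty interior. There we obtain a smooth frame and smooth $c,r,v$ such that $\cD=0$ on the chosen piece of $\ZZ$.

Remove from each sky the two points where $K=0$. On the rest of our piece $E\neq0$, and $R$ has a multiple root $s$. If $R$ had two multiple roots, it would be even, because it has no cubic term, and this contradicts $K\neq0$. So $s$ is unique and real. Also $s\neq0$, since $R'(0)=2K$. Next $\Delta_s\neq0$, since otherwise $Es^2+\Phi=0$ and $R'(s)=-2K(s-1)\neq0$. We can therefore scale $p$ so that $Es^2+\Phi=\Delta_s$, and then $R(s)=R'(s)=0$ gives \eqref{Param}. With this scaling,
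\begin{equation}\label{Factor}
R(t)=\frac{(t-s)^2}{4s^2}\Big((s-1)^2(t+s)^2-4s\Delta_s\Big).
\end{equation}
The root is exactly double unless $(s-1)^3=c-1$. By \eqref{Param}, each value of $s$ corresponds to at most four points of a sky. So the root is exactly double outside finitely many points of each fibre, and there it is smooth by the implicit function theorem applied to $R'$.
\end{proof}

The second lemma solves the tangency equation in a single sky.

\begin{lemma}\label{Algebra}
Fix $(c,r,v)$ satisfying \eqref{Range}. Let $\alpha,\beta,\gamma,C\in\cA$ be homogeneous of degrees $2,2,3,1$, and suppose that \eqref{Tangency} holds at infinitely many null covectors satisfying \eqref{Param}. Then $(\alpha,\beta,\gamma,C)$ has the form \eqref{Solutions}. The coefficients $\omega,\lambda,\kappa,\kappa'$ are unique and depend smoothly on the data.
\end{lemma}

\begin{proof}
The forms $p_0,p_3$ are independent linear combinations of $E,\Phi$, and $p_1^2=p_0^2-K$, $p_2^2=K-p_3^2$. So $\cA$ is a free module over $\RR[E,\Phi,K]$ with basis $1,p_1,p_2,p_1p_2$. Under the substitution \eqref{Param}, $p_1^2$ and $p_2^2$ become rational functions of $s$. By \eqref{Factor}, they are
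\[
P_1=\frac{(r-s)^2\big(w^2-4s\Delta_s\big)}{4s^2\Delta},\qquad P_2=\Delta_s-\frac{(vE_s-\Phi_s)^2}Y,\qquad\text{where } w=(s-1)(s+r).
\]
For large $s$ we have $P_1>0>P_2$, so neither $P_2$ nor $P_1P_2$ is a square in $\RR(s)$. If $P_1$ were a square, then $(w-f)(w+f)=4s\Delta_s$ for a monic quadratic $f$. This would give $w-f=2(s-s_0)$ and $w+f=2s\Delta_s/(s-s_0)$ for a root $s_0$ of $s\Delta_s$. Adding these and comparing the coefficients of $s$, we find $r=s_0$, contrary to \eqref{Range}.

Hence $\RR(s)(\sqrt{P_1},\sqrt{P_2})$ is a field of degree four over $\RR(s)$. The norm of its element $s^2\alpha+\beta-\gamma-C$ vanishes for infinitely many $s$, so this element is zero. In other words, \eqref{Tangency} holds identically in $s$ for each of the four components along $1,p_1,p_2,p_1p_2$.

Substitution shows that the four quadruples in \eqref{Solutions} are solutions. This is quickly checked with
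\begin{equation}\label{Useful}
E_s\Phi_s=cE_s+\tfrac14(s-1)(s-3),\qquad s^2E_s^2=\tfrac14(s-1)^2 .
\end{equation}
There are unique $\omega$ and $\lambda$ whose subtraction removes from $\gamma$ all monomials divisible by $K$ or by $E\Phi$. There are then unique $\kappa$ and $\kappa'$ whose subtraction removes $E^2$ and $E\Phi$ from $\alpha$. These four coefficients depend smoothly on the data. We show that the remainder is zero, one component at a time. Below, letters with numerical indices denote real numbers.

The component along $p_1p_2$ reads
\[
\alpha_1s^2+\beta_1=\gamma_1E_s+\gamma_2\Phi_s .
\]
The coefficients of $s^{-1}$, $s$, $s^2$ and $1$ show in turn that $\gamma_1,\gamma_2,\alpha_1,\beta_1$ vanish.

The component along $p_1$ or $p_2$ reads
\[
s^2(\alpha_1E_s+\alpha_2\Phi_s)+\beta_1E_s+\beta_2\Phi_s=\gamma_1E_s^2+\gamma_2\Phi_s^2+C_1 .
\]
The poles at $s=0$ give $\gamma_1=\beta_1=0$. The coefficients of $s^4$ and $s^3$ give $2\alpha_2=\gamma_2=\alpha_2$, so both vanish. Those of $s^2$ and $s$ give $\alpha_1+\beta_2=\alpha_1+3\beta_2=0$. Thus $\alpha_1=\beta_2=C_1=0$.

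The component along $1$ reads
\begin{multline*}
s^2(\alpha_1\Phi_s^2+\alpha_2\Delta_s)+\beta_1E_s^2+\beta_2E_s\Phi_s+\beta_3\Phi_s^2+\beta_4\Delta_s\\
=\gamma_1E_s^3+\gamma_2\Phi_s^3+C_1E_s+C_2\Phi_s .
\end{multline*}
The coefficients of $s^{-3}$ and $s^{-2}$ give $\gamma_1=\beta_1=0$. Those of $s^6$ and $s^5$ give $2\alpha_1=\gamma_2$ and $4\alpha_1=3\gamma_2$, so $\alpha_1=\gamma_2=0$. Those of $s^4$ and $s^3$ then give $4\alpha_2+\beta_3=4\alpha_2+3\beta_3=0$, so $\alpha_2=\beta_3=0$. By \eqref{Useful}, what is left is a linear relation between $E_s$, $(s-1)(s-3)$, $\Delta_s$ and $\Phi_s$. These four functions are linearly independent because $c\neq1$. Hence $\beta_2=\beta_4=C_1=C_2=0$.
\end{proof}

\end{document}
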